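\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}

\title{Superexponential ordered Ramsey numbers of bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct ordered $3$-uniform hypergraphs on $n$ vertices with bounded maximum degree whose two-color ordered Ramsey number is at least $2^{n^{1+\varepsilon}}$, where $\varepsilon>0$ is an absolute constant. More generally, for every uniformity $k\ge3$ we obtain the lower bound $\tw_{k-1}(n^{1+\varepsilon})$, where $\tw$ is the tower function. The height of this tower is best possible. The previous best bound, $\tw_{k-1}(\Omega(n))$, came from monotone paths and for $k=3$ goes back to Erd\H{o}s and Szekeres. Our result answers a question of Balko and Vizer.
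\end{abstract}

\section{Introduction}

An \emph{ordered $k$-graph} is a $k$-uniform hypergraph with a linear order on its vertices. The $c$-color \emph{ordered Ramsey number} $r_<(H;c)$ of an ordered $k$-graph $H$ is the least $N$ such that every $c$-coloring of the $k$-subsets of $[N]$ contains a monochromatic copy of $H$ with its vertices in the prescribed order. We write $r_<(H)=r_<(H;2)$. These numbers are implicit in the 1935 paper of Erd\H{o}s and Szekeres~\cite{ES}. Their systematic study was begun by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and by Conlon, Fox, Lee and Sudakov~\cite{CFLS}; see~\cite{Balko} for a survey.

When $H$ is complete, the order plays no role and we recover the classical Ramsey numbers. Let $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. For $k\ge3$, the two-color Ramsey number of $K_n^{(k)}$ is at most $\tw_k(O(n))$ by a theorem of Erd\H{o}s and Rado~\cite{ER}. It is at least $\tw_{k-1}(\Omega(n^2))$, as one sees by coloring triples at random and then applying the stepping-up lemma of Erd\H{o}s and Hajnal (see~\cite{GRS}).

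For sparse $H$ the order matters a great deal. Without it, Ramsey numbers of bounded degree graphs~\cite{CRST} and hypergraphs~\cite{CFKO,NORS,CFSsparse} are linear in the number of vertices. The constant factor can be large: Brada\v{c}, Hunter and Sudakov~\cite{BHS} found $n$-vertex $k$-graphs of maximum degree $\Delta$ with four-color Ramsey number at least $\tw_k(\Omega_k(\Delta))\cdot n$. With an order, linearity fails already for matchings, whose ordered Ramsey numbers can be as large as $n^{\Omega(\log n/\log\log n)}$~\cite{BCKK,CFLS}. For graphs this is close to the worst case. Indeed, by~\cite[Theorem~1.3]{CFLS}, every ordered graph $G$ with $n$ vertices and maximum degree $\Delta$ satisfies
\begin{equation}\label{eq:graphs}
r_<(G)\le n^{O(\Delta\log n)}.
\end{equation}

Much less is known about ordered hypergraphs of bounded degree. The main example is the monotone path, whose edges are the sets of $k$ consecutive elements of $[n]$. For $k=3$ its ordered Ramsey number is $\binom{2n-4}{n-2}+1$, which is essentially the cups and caps theorem of~\cite{ES}. Improving on work of Fox, Pach, Sudakov and Suk~\cite{FPSS}, Moshkovitz and Shapira~\cite{MS} showed that for every $k\ge3$ it is $\tw_{k-1}(\Theta(n))$. In the other direction, Balko and Vizer~\cite{BV} proved an upper bound of the form $2^{O(n^{2-\gamma})}$, with $\gamma=\gamma(\Delta)>0$, for $3$-graphs of maximum degree $\Delta$ which are tripartite with each part an interval. This was recently extended by Chen, He, Lin and Liu~\cite{CHLL}.

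Balko and Vizer noted that the exponential bound for the monotone path was the best lower bound known for ordered $3$-graphs of bounded degree. They asked~\cite[Problem~14]{BV} how large the ordered Ramsey numbers of such hypergraphs can be and, in particular, whether they can be superexponential. We show that they can, and that the monotone path is not extremal in any uniformity.

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$, and for every $k\ge3$ a constant $\Delta_k$, with the following property. For every sufficiently large $n$, there is an ordered $k$-graph $H$ with $n$ vertices and maximum degree at most $\Delta_k$ such that
\[ r_<(H)\ge\tw_{k-1}(n^{1+\varepsilon}). \]
\end{theorem}

The height of the tower cannot be increased. To see this, given $H$ of maximum degree $\Delta$, let $G$ be the graph formed by the first two vertices of each edge of $H$, and let $r=r_<(G)$. By the argument of Erd\H{o}s and Rado~\cite{ER}, every two-coloring of the $k$-subsets of an ordered set of size $\tw_{k-1}(r^{O_k(1)})$ contains $r+k$ vertices on which the color of a $k$-set depends only on its first two elements. There, a monochromatic copy of $G$ gives one of $H$, so~\eqref{eq:graphs} implies $r_<(H)\le\tw_{k-1}(n^{O_k(\Delta\log n)})$. We do not determine the correct function on top of the tower. Our proof gives $\varepsilon=10^{-15}$ and a very large $\Delta_k$, neither of which we have tried to optimize. Any $\varepsilon>1$ would improve the lower bound for cliques stated above.

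The difficulty in Theorem~\ref{thm:main} lies in having only two colors. With four, one can step up from ordered matchings to get $\tw_{k-1}(n^{\Omega(\log n/\log\log n)})$, as Lemma~\ref{lem:step-up} shows. With two, the usual stepping-up lemma does not apply to graphs. The random coloring of triples, which replaces it for cliques, contains every bounded degree hypergraph of linear size. We will therefore design a two-color step from graphs to triples.

To make this step work for a sparse hypergraph, we use the key idea of Brada\v{c}, Hunter and Sudakov~\cite{BHS}. Our hypergraph is the edge union of a structured part, which carries information down through the stepping-up coloring, and a pseudorandom part, which is played against the underlying graphs. As in their proof, we cut a monochromatic copy into intervals at its largest $\delta$-values and treat short and long intervals separately. Two further ingredients come from earlier work. Conlon, Fox and Sudakov~\cite{CFShyper} used a graph with small clique number to limit the branching of a monochromatic set in their three-color stepping-up construction. Conlon, Fox, Lee and Sudakov~\cite{CFLS} used matchings with an edge between any two long intervals against blow-ups of Ramsey graphs.

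\section{Proof of Theorem~\ref{thm:main}}

\subsection{Setup}\label{subsec:setup}

All logarithms are to base $2$ and all intervals consist of integers. We write $\alpha(G)$ for the independence number of a graph $G$. The \emph{mirror image} of an ordered hypergraph is obtained by reversing its order.

For distinct integers $x,y\in[0,2^M)$, let $\delta(x,y)\in[M]$ be the position of the most significant binary digit in which they differ. We call the elements of $[M]$ \emph{levels}. We need two standard facts.
\begin{enumerate}[label=D\arabic*)]
\item\label{D1} If $x<y<z$, then $\delta(x,y)\ne\delta(y,z)$.
\item\label{D2} If $x_1<\dots<x_r$, then $\delta(x_1,x_r)=\max_{i<r}\delta(x_i,x_{i+1})$.
\end{enumerate}
Together they imply that the maximum in~\ref{D2} is attained by exactly one index $i$.

Given graphs $P$ and $Q$ on $[M]$, we define a coloring $\phi_{P,Q}$ of the triples of $[0,2^M)$. For $x<y<z$, put $u=\delta(x,y)$ and $v=\delta(y,z)$, and let
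\[
\phi_{P,Q}(\{x,y,z\})=
\begin{cases}
\text{red},&\text{if $u>v$ and $uv\in E(P)$;}\\
\text{blue},&\text{if $u>v$ and $uv\notin E(P)$;}\\
\text{blue},&\text{if $u<v$ and $uv\in E(Q)$;}\\
\text{red},&\text{if $u<v$ and $uv\notin E(Q)$.}
\end{cases}
\]
The map $x\mapsto2^M-1-x$ reverses the order and preserves $\delta$. Hence it turns a blue copy of $H$ in $\phi_{P,Q}$ into a red copy of the mirror image of $H$ in $\phi_{Q,P}$.

We fix the absolute constants
\[ A=10^7,\qquad D=10^{14},\qquad B=10^{32},\qquad T=10^6B. \]
Let $a$ be a sufficiently large power of two and set
\[ q=a^B,\qquad m=q^{27},\qquad t=q^{100},\qquad M=tq^D,\qquad n=M/q. \]
All of these are powers of two and are polynomial in $a$. In particular, any fixed power of $\log M$ is smaller than $a$.

Next we give the levels some structure. Split $[M]$ into intervals of size $t^2$, called \emph{cells}. Split each cell into $m$ intervals of equal size, called \emph{bands} and numbered $1,\dots,m$. Arrange each cell in a $t\times t$ array so that band $i$ occupies the positions $(x,y)$ with $x+y\equiv i\pmod m$. We will refer to the \emph{rows} and \emph{columns} of these arrays. Altogether there are $q^D$ rows and $q^D$ columns, and each of them meets each band of its cell in exactly $t/m$ levels.

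Erd\H{o}s~\cite{Erdos} proved that there is a triangle-free graph on $m$ vertices with independence number $O(\sqrt m\log m)$. Fix such a graph $F$ on $[m]$, so that $\alpha(F)\le m^{2/3}$. Two bands of the same cell are \emph{linked} if their numbers are adjacent in $F$.

\subsection{Proof outline}

This subsection is informal. The passage from $k=3$ to larger $k$ is routine, so we discuss only triples. Suppose first that $x_1<\dots<x_n$ form a red clique in $\phi_{P,Q}$, and cut the sequence $\delta(x_i,x_{i+1})$ at its left-to-right maxima. The levels of these maxima are independent in $Q$, so one of the pieces has length about $n/\alpha(Q)$ or more. All levels inside this piece are adjacent in $P$ to the maximum which precedes it. We can repeat the argument inside the piece, with fewer levels available. If $P$ and $Q$ are random graphs of density $1/q$, each round divides both the length and the number of available levels by about $q$. This gives no contradiction unless $n$ is about as large as $M$.

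The rows and columns break this balance. Between different cells, neighborhoods in $P$ will be unions of rows and neighborhoods in $Q$ will be unions of columns. We make $Q$ very dense inside rows and $P$ very dense inside columns. After about $D$ rounds, the available levels of a red clique lie in a few rows. From then on a round hardly reduces the length, and we can continue for so long that the chosen maxima form an impossibly large clique in $P$. Blue cliques are trapped in columns in the same way.

A hypergraph $H$ of bounded degree tests only $O(n)$ pairs of levels, so two points in this argument need repair. First, a level must be checked against the maxima of all previous rounds at once. There are only boundedly many rounds, and the structured part $H_S$ has a small clique for every possible list of their scales. Second, the left-to-right maxima need not be independent in $Q$. The pseudorandom, or jumbled, part $H_J$ restores enough independence among the maxima followed by long pieces. It also shows, with the help of the bands, that short pieces cover only a small part of the sequence.

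\subsection{Technical lemmas}

We begin with the graphs $P$ and $Q$.

\begin{defn}
A set $U$ of levels is \emph{spread} if it meets more than $300$ cells. Given a graph $P$ on $[M]$, let $N(U)$ be the set of levels which are smaller than every element of $U$ and adjacent in $P$ to every element of $U$. In particular, $N(\emptyset)=[M]$.
\end{defn}

\begin{lemma}\label{lem:graphs}
There are graphs $P$ and $Q$ on $[M]$ with the following properties.
\begin{enumerate}[label=G\arabic*)]
\item\label{G1} Any two levels in linked bands are adjacent in $Q$.
\item\label{G2} An independent set of $Q$ has at most $a^2$ levels in any row, at most $a^{A+1}$ levels in any cell, and at most $qa^{A+2}$ levels in total.
\item\label{G3} Every clique of $P$ has fewer than $T$ levels.
\item\label{G4} If $|U|\le T$ and $j=\min\{|U|,D\}$, then $N(U)$ meets at most $2aq^{D-j}+300t$ rows. If in addition $U$ is spread, then $N(U)$ meets at most $2aq^{D-j}$ rows.
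\item\label{G5} If $U$ is spread, then every clique of $P$ inside $N(U)$ has fewer than $B/10$ levels.
\end{enumerate}
The same properties hold after exchanging $P$ with $Q$ and rows with columns.
\end{lemma}

\begin{proof}
Let $P$ be the union of the following four graphs, where all random choices are independent.
\begin{itemize}
\item $P_0$ consists of all pairs of levels in linked bands. This graph is triangle-free.
\item $P_1$ contains each pair of levels in a common cell with probability $a^{-A}$.
\item $P_2$ contains each pair of levels in a common column with probability $1/a$.
\item Each level \emph{selects} each row in each cell preceding its own with probability $1/q$. In $P_3$ it is joined to all levels of the rows it selects.
\end{itemize}
Define $Q$ in the same way with rows and columns exchanged. By symmetry, it is enough to show that \ref{G1}--\ref{G5} hold with probability $1-o(1)$ as $a\to\infty$. Property~\ref{G1} always holds. We will use that $M\le q^{2D}$.

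For~\ref{G2}, consider sets of levels of three kinds: those inside a row, those inside a cell, and those with at most one level in each cell. In such a set the pairs are edges of $Q$ independently, each with probability at least $p$, where $p$ is $1/a$, $a^{-A}$ and $1/q$, respectively. The probability that some set of the given kind and of size $y=a/p$ is independent is at most $(Me^{-p(y-1)/2})^y=o(1)$. This gives the first two bounds, and the third is the product of $a^{A+1}$ and $aq$.

Put $K=7D$, $\sigma=2000B$ and $\sigma'=2000B/A$. We claim that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\roman*)]
\item\label{i} For $0\le j\le D$ and any $j$ levels, at most $aq^{D-j}$ rows are selected by all of them.
\item\label{ii} For any $300$ levels, every cell has fewer than $K$ rows selected by all of them.
\item\label{iii} For any $300$ rows, every cell has fewer than $K$ levels selecting all of them.
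\item\label{iv} Every clique of $P$ meets fewer than $5D$ cells.
\item\label{v} Any $\sigma$ levels of a cell span fewer than $\sigma^2/5$ edges of $P_1\cup P_2$, and any $\sigma'$ levels of a cell span fewer than $\sigma'^2/5$ edges of $P_1$.
\end{enumerate}
For~\ref{i}, the probability that $j$ given levels select $y=aq^{D-j}$ common rows is at most $\binom{q^D}{y}q^{-jy}\le(e/a)^a$, while the number of choices of the levels is polynomial in $a$. Each of~\ref{ii} and~\ref{iii} fails with probability at most
\[ M^{301}(t^2q^{-300})^K\le q^{602D-700D}=o(1). \]
Statement~\ref{iv} fails with probability at most $M^{5D}q^{-\binom{5D}{2}}=o(1)$. The first part of~\ref{v} fails with probability at most
\[ M\cdot t^{2\sigma}\cdot2^{\sigma^2}(2/a)^{\sigma^2/5}=O(Mq^{200\sigma-400\sigma})=o(1). \]
Likewise, the second part fails with probability $O(Mq^{-200\sigma'})$, which is $o(1)$ because $\sigma'>D$. Assume from now on that \ref{i}--\ref{v} hold.

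A row meeting $N(U)$ is selected by every element of $U$ outside the cell of that row. By~\ref{i}, the cells disjoint from $U$ therefore contain at most $aq^{D-j}$ such rows, where $j=\min\{|U|,D\}$. If $U$ is not spread, the other cells contain at most $300t$ rows. If $U$ is spread, then $U$ has at least $300$ elements outside any given cell, so~\ref{ii} shows that
\begin{equation}\label{eq:few-rows}
\text{$N(U)$ meets fewer than $K$ rows of each cell.}
\end{equation}
As $TK\le a$, this proves~\ref{G4}.

Now consider cliques of $P$ inside one cell. By Mantel's theorem, a clique of size $\sigma$ would contain at least $\binom{\sigma}{2}-\sigma^2/4\ge\sigma^2/5$ edges of $P_1\cup P_2$, contrary to~\ref{v}. A clique of size $\sigma'$ meeting fewer than $K$ rows would contain at most $K\sigma'/2$ edges of $P_2$. It would then have at least $\binom{\sigma'}{2}-\sigma'^2/4-K\sigma'/2\ge\sigma'^2/5$ edges of $P_1$, which again contradicts~\ref{v}.

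Finally, take any clique of $P$ and list the cells it meets in increasing order. Choose a level of the clique in each of the first $300$ of these cells. Every level of the clique in a later cell selects the rows of all chosen levels, so by~\ref{iii} each later cell contains fewer than $K$ levels of the clique. By~\ref{iv}, the clique has size at most $300\sigma+5DK<T$, which is~\ref{G3}. If it lies in $N(U)$ for a spread set $U$, then by~\eqref{eq:few-rows} its size is at most
\[ 300\sigma'+5DK=6\cdot10^{30}+35\cdot10^{28}<B/10, \]
which is~\ref{G5}.
\end{proof}

We turn to the structured part of the hypergraph. We think of $g\in[n-1]$ as the \emph{gap} between the vertices $g$ and $g+1$. The intervals of $s$ vertices on its two sides are denoted by
\[ I^-(g,s)=[g-s+1,g]\qquad\text{and}\qquad I^+(g,s)=[g+1,g+s]. \]

\begin{defn}
Consider a sequence $(g_1,s_1),\dots,(g_j,s_j)$, where each $g_i$ is a gap and each $s_i\ge a$ is a power of two. Write $I_i^\pm=I^\pm(g_i,s_i)$, and put $I_0^+=[n]$ and $s_0=n$. The sequence is a \emph{chain} of length $j$ if $I_i^-\cup I_i^+\subseteq I_{i-1}^+$ for all $i\in[j]$. Its \emph{width} is $s_j$. We allow $j=0$.
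\end{defn}

\begin{lemma}\label{lem:structured}
There is a $3$-graph $H_S$ on $[n]$ with maximum degree at most $T^3$ such that, for every chain of length $1\le j\le T$, there are vertices $y_1\in I_1^-,\dots,y_j\in I_j^-$ and $z\in I_j^+$ which span a complete $3$-graph in $H_S$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of numbers in $[n]$ of the form $2^ia$ or $3\cdot2^ia$ with $i\ge0$. It has at most $(2\log n+1)^T\le a$ subsets of size at most $T$. Assign such a subset $\mathcal D_z$ to each $z\in[n]$, so that $\mathcal D_z$ depends only on $z$ modulo $a$ and every such subset is used. For each $z\in[n]$, put a complete $3$-graph on
\[ \{z\}\cup\{z-d: d\in\mathcal D_z,\ d<z\}, \]
and let $H_S$ be the union of these cliques. All vertices of one clique are congruent modulo $a$. Hence a vertex $y$ can lie in the clique of $z$ only if $z=y$ or $z-y\in\mathcal D_y$, and so its degree is at most $(T+1)\binom T2\le T^3$.

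Given a chain, let $Z=I^+(g_j,a)\subseteq I_j^+$. For each $i\in[j]$ we find $d_i\in\mathcal D$ such that $z-d_i\in I_i^-$ for all $z\in Z$. For $i=j$, take $d_j=a$. For $i<j$, put $e=g_j+a-g_i$. Since $I_j^-\cup I_j^+\subseteq I_i^+$, we have $2a\le e\le s_i\le n/2$, so there is $d_i\in\mathcal D$ with $e\le d_i\le3e/2$. Every $z\in Z$ then satisfies
\[ g_i\ge z-d_i>g_j-3e/2=g_i-a-e/2\ge g_i-s_i, \]
as required. Since $Z$ meets every residue class modulo $a$, some $z\in Z$ has $\mathcal D_z=\{d_1,\dots,d_j\}$. We take this $z$ and $y_i=z-d_i$.
\end{proof}

The next lemma provides the jumbled part. It is a version, for triples and for all scales at once, of the matchings used in~\cite{CFLS}.

\begin{lemma}\label{lem:jumbled}
There is a $3$-graph $H_J$ on $[n]$ with maximum degree at most $2$ and the following property. Suppose that three disjoint intervals in $[n]$, each of size $\ell\ge1$, lie in an interval of size at most $L$, where $\ell^3\ge aL^2$. Then some edge of $H_J$ has a vertex in each of the three intervals.
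\end{lemma}

\begin{proof}
For each $0\le i<\log n$, do the following with $h=2^i$. Split $[n]$ into consecutive blocks of size $h^2\log n$, ignoring any remainder. For every triple of distinct blocks lying among $h$ consecutive blocks, add one edge with a vertex in each of them, using only vertices congruent to $i$ modulo $\log n$. A block has $h^2$ such vertices and belongs to at most $3\binom h2\le2h^2$ triples, so we can use each vertex at most twice. Different values of $i$ use different vertices, so the resulting $3$-graph $H_J$ has maximum degree at most $2$.

Now take three intervals as in the statement. As $L\ge\ell$, we have $\ell\ge a$. Let $h$ be the largest power of two with $2h^2\log n\le\ell$. Each of the intervals contains a whole block of size $h^2\log n$. This size exceeds $\ell/8$, so the three blocks lie among at most $8L/\ell$ consecutive blocks. Since
\[ h^2>\frac{\ell}{8\log n}\ge\frac{a}{8\log n}\cdot\frac{L^2}{\ell^2}\ge\Big(\frac{8L}{\ell}\Big)^2, \]
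they are joined by an edge.
\end{proof}

Our last lemma raises the uniformity. It uses the coloring of Erd\H{o}s and Hajnal, and a monotone path is all that is needed as the structured part.

\begin{lemma}\label{lem:step-up}
Let $k,c\ge2$, and put $c'=2c$ if $k=2$ and $c'=c$ otherwise. For every ordered $k$-graph $G$ with $h$ vertices and maximum degree $\Delta$, there is an ordered $(k+1)$-graph $G'$ with $2h+k$ vertices and maximum degree at most $8\Delta+k+1$ such that
\[ r_<(G';c')-1\ge2^{r_<(G;c)-1}. \]
\end{lemma}

\begin{proof}
Identify the vertex set of $G$ with $[h]$. Let $G^+$ be the $(k+1)$-graph on $[h+1]$ with an edge $\{v_1,v_1+1,v_2+1,\dots,v_k+1\}$ for every edge $\{v_1<\dots<v_k\}$ of $G$. To form $G'$, start with the monotone $(k+1)$-uniform path on $[2h+k]$. On each of the intervals $[1,h+1]$ and $[h+1,2h+1]$, add both $G^+$ and its mirror image. Since $G^+$ has maximum degree at most $2\Delta$, the degree bound holds.

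Let $r=r_<(G;c)-1$ and let $\chi$ be a $c$-coloring of the $k$-subsets of $[r]$ with no monochromatic ordered copy of $G$. Color a set $\{x_1<\dots<x_{k+1}\}\subseteq[0,2^r)$ according to the sequence $\delta(x_i,x_{i+1})$, $i\in[k]$. If the sequence is monotone, use the color under $\chi$ of the set of its terms; when $k=2$, also record whether it increases. If it is not monotone, use color $1$ when its first local extremum is a maximum and color $2$ otherwise. Here and below, local extrema are interior terms.

Suppose that $x_1<\dots<x_{2h+k}$ is a monochromatic copy of $G'$, and let $\delta_i=\delta(x_i,x_{i+1})$. If $k=2$, the edges of the path force $\delta_1,\dots,\delta_{2h}$ to be monotone. If $k\ge3$, the edge $\{i-1,\dots,i+k-1\}$ has color $1$ when $\delta_i$ is a local maximum of this sequence, and color $2$ when it is a local minimum. Local maxima and minima alternate, so there is at most one local extremum. In either case, one of $\delta_1,\dots,\delta_h$ and $\delta_{h+1},\dots,\delta_{2h}$ is strictly monotone. If $\delta_1<\dots<\delta_h$, then by~\ref{D2} the edge of $G^+$ coming from $\{v_1,\dots,v_k\}$ has the sequence $\delta_{v_1},\dots,\delta_{v_k}$. Thus $v\mapsto\delta_v$ is a monochromatic ordered copy of $G$ under $\chi$, a contradiction. The other three cases are identical, using the other three hypergraphs that we added.
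\end{proof}

\subsection{The construction}

Let $H_S$ and $H_J$ be given by Lemmas~\ref{lem:structured} and~\ref{lem:jumbled}. We define $H$ to be the ordered $3$-graph on $[n]$ which is the edge union of $H_S$, $H_J$ and their mirror images. Then $H$ is its own mirror image, and its maximum degree is at most $2T^3+4$, an absolute constant. Let $P$ and $Q$ be given by Lemma~\ref{lem:graphs}. We will show that $\phi_{P,Q}$ has no monochromatic ordered copy of $H$, and therefore
\begin{equation}\label{eq:goal}
r_<(H)-1\ge2^M,\qquad\text{where }M=n^{1+1/(D+99)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that~\eqref{eq:goal} is enough. Applying Lemma~\ref{lem:step-up} $k-3$ times gives an ordered $k$-graph with $O_k(n)$ vertices, maximum degree $O_k(1)$ and ordered Ramsey number larger than $\tw_{k-1}(M)$. Doubling $a$ multiplies $n$ by a constant, and adding isolated vertices does not decrease the ordered Ramsey number. Since $1/(D+99)>10^{-15}$, the theorem follows with $\varepsilon=10^{-15}$ for every sufficiently large number of vertices.

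By the symmetry noted in Subsection~\ref{subsec:setup} and the last sentence of Lemma~\ref{lem:graphs}, it suffices to rule out red copies. So assume that $x_1<\dots<x_n$ is a red copy of $H$ in $\phi_{P,Q}$. For vertices $y<z$ of $H$, write $\lambda(y,z)=\delta(x_y,x_z)$. The \emph{level} of a gap $g$ is $\lambda_g=\lambda(g,g+1)$. By~\ref{D1} and~\ref{D2}, $\lambda(y,z)$ is the largest level of a gap in $[y,z-1]$, and exactly one of these gaps has that level. For an edge $\{y<y'<y''\}$ of $H$, with $u=\lambda(y,y')$ and $v=\lambda(y',y'')$, being red means that
\begin{equation}\label{eq:red}
u>v\implies uv\in E(P)\qquad\text{and}\qquad u<v\implies uv\notin E(Q).
\end{equation}

Call a pair $(g,s)$ \emph{descending} if $\lambda_g>\lambda_{g'}$ whenever $0<g'-g<s$. Call it a \emph{peak} if $\lambda_g>\lambda_{g'}$ whenever $0<|g'-g|<s$. A chain is descending if all its pairs are. Its \emph{peak set} consists of the levels $\lambda_{g_i}$ of those pairs $(g_i,s_i)$ which are peaks. The structured part is used only through the following claim.

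\begin{claim}\label{cl:clique}
Consider a chain of length $j\ge1$ in which every pair, except possibly the last, is descending. Then $j<T$, and there are $y_i\in I_i^-$ and $z\in I_j^+$ such that the levels $v_i=\lambda(y_i,z)$ satisfy $v_1>\dots>v_j$ and form a clique in $P$. Moreover, $v_i=\lambda_{g_i}$ whenever $(g_i,s_i)$ is a peak.
\end{claim}

\begin{proof}
Suppose that $j\le T$ and take $y_1,\dots,y_j,z$ from Lemma~\ref{lem:structured}. For $i<i'$, both $y_{i'}$ and $z$ lie in $I_i^+$, so $\lambda(y_i,y_{i'})\ge\lambda_{g_i}>v_{i'}$. Hence $v_i=\lambda(y_i,y_{i'})>v_{i'}$, and~\eqref{eq:red} for the edge $\{y_i,y_{i'},z\}$ gives $v_iv_{i'}\in E(P)$. The statement about peaks is immediate from the definition. By~\ref{G3} we cannot have $j=T$. This also excludes longer chains, by considering their first $T$ pairs.
\end{proof}

We will build a descending chain one pair at a time, using the next claim.

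\begin{claim}\label{cl:extend}
Consider a descending chain with width $s$ and peak set $U$, and let $W$ be the union of the cells meeting $U$. Suppose that, for some $\rho\ge1$, the set $N(U)$ meets at most $\rho$ rows and $s\ge\rho t/q^4$. Then the chain can be extended by a pair $(g,s')$ for which one of the following holds.
\begin{enumerate}[label=\alph*)]
\item\label{a} The pair is descending and $s'=s/8$.
\item\label{b} The pair is a peak, and for some $S\in\{N(U)\cap W,\ N(U)\setminus W\}$ we have $\lambda_g\in S$ and $s'\ge s/(a\cdot\alpha(Q[S]))$.
\end{enumerate}
\end{claim}

We postpone the proof and first derive a contradiction. Call a descending chain \emph{settled} if its peak set is spread and has at least $D$ elements. Starting from the empty chain, we apply Claim~\ref{cl:extend} until the chain is settled. We have to check that the hypothesis of the claim holds at each step.

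By Claim~\ref{cl:clique} there are fewer than $T$ steps, so~\ref{G2} gives $\alpha(Q[W])\le Ta^{A+1}\le a^{A+2}$ throughout. Thus a step of type~\ref{b} divides the width by at most $a^{A+3}$ if the new level lies in $W$, and by at most $qa^{A+3}$ if it lies in a new cell. Recall that $n=tq^{D-1}$ and note that $8^Ta^{(A+3)D}\le q$. Writing $s$ and $U$ for the current width and peak set, we obtain
\begin{align}
s&\ge n\cdot8^{-T}(qa^{A+3})^{-|U|}\ge tq^{D-|U|-2}&&\text{if }|U|\le D,\label{eq:width1}\\
s&\ge n\cdot q^{-301}a^{-(A+3)T}=tq^{D-302-10^6(A+3)}\ge t^3&&\text{if $U$ meets at most $301$ cells.}\label{eq:width2}
\end{align}
Each step adds at most one level to $U$. Hence one of~\eqref{eq:width1} and~\eqref{eq:width2} applies at all times up to and including the moment when the chain becomes settled. In either case,
\begin{equation}\label{eq:width3}
s\ge tq^{D-j-2},\qquad\text{where }j=\min\{|U|,D\}.
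\end{equation}
If $U$ is spread, then~\ref{G4} and~\eqref{eq:width3} give the hypothesis of Claim~\ref{cl:extend} with $\rho=2aq^{D-j}$. If $U$ is not spread, then \ref{G4}, \eqref{eq:width2} and~\eqref{eq:width3} give it with $\rho=2aq^{D-j}+300t$. So the process does reach a settled chain. Let $U_0$ be its peak set. By~\eqref{eq:width3}, its width is at least $t/q^2$.

We now apply Claim~\ref{cl:extend} another $B/10$ times, with $\rho=2a$. During these steps $N(U)\subseteq N(U_0)$, and $N(U_0)$ meets at most $2a$ rows by~\ref{G4}. By~\ref{G2} we have $\alpha(Q[N(U_0)])\le2a^3$, so each step divides the width by at most $a^5$. The width therefore stays at least $t/(q^2a^{B/2})\ge2at/q^4$, and all these steps are possible. Apply Claim~\ref{cl:clique} to the final chain. The last $B/10$ levels $v_i$ form a clique in $P$. They are smaller than, and adjacent to, all the earlier $v_i$, which include the elements of $U_0$. So this clique lies in $N(U_0)$, contradicting~\ref{G5}.

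\begin{proof}[Proof of Claim~\ref{cl:extend}]
Let $j$ be the length of the chain, and shift the indices so that $I_j^+=[1,s]$. Note that $s\ge t/q^4\ge8a$. If $(g,s/8)$ is descending for some gap $g\in[s/8,7s/8]$, then~\ref{a} holds. Since the largest level in an interval of gaps is attained only once, we may therefore assume that
\begin{equation}\label{eq:higher}
\text{for every gap $g\in[s/8,7s/8]$ there is a gap $g'$ with $g<g'<g+s/8$ and $\lambda_{g'}>\lambda_g$.}
\end{equation}

A \emph{record} is a gap $p\in[3s/8,s)$ such that $\lambda_p>\lambda_g$ for all $g\in[s/8,p)$. The levels of the records increase from left to right. By~\eqref{eq:higher}, the gap of largest level in $[s/8,s/2]$ is a record, and every record $p\le7s/8$ is followed by another at distance less than $s/8$. For a record $p\le 7s/8$, we call the distance to the next record the \emph{length} of $p$. These lengths sum to at least $3s/8$. If $p$ has length at least $s'$, then $(p,s')$ is a peak and $I^-(p,s')\cup I^+(p,s')\subseteq[1,s]$.

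Call a record \emph{available} if its level lies in $N(U)$. We claim that
\begin{equation}\label{eq:available}
\text{for every record $p\le7s/8$ there is an available record in $[p,p+a)$.}
\end{equation}
Indeed, append $(p,a)$ to the chain and apply Claim~\ref{cl:clique}. This gives $y\in I^-(p,a)$ and $z\in I^+(p,a)$ with $\lambda(y,z)\in N(U)$. The interval $[y,z-1]$ contains the record $p$ and starts after $s/8$. So its gap of largest level is a record in $[p,p+a)$, and this record is available.

Put $w=q^3$. A record $p\le7s/8$ is \emph{short} if its length is less than $w$ and \emph{long} otherwise. By~\eqref{eq:available}, every long record is available.

\begin{claim}\label{cl:short}
The short records have total length less than $s/8$.
\end{claim}

\begin{proof}
Suppose not. By~\eqref{eq:available}, every gap from a short record up to, but not including, the next record is at distance less than $w$ from an available record. So there are at least $s/(16w)$ available records.

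For each cell $C$ meeting $N(U)$, let $X_C$ be the set of available records with level in $C$. Let $L_C$ be the size of the smallest interval containing $X_C$, and let $\rho_C\ge1$ be the number of rows of $C$ meeting $N(U)$. Cells are intervals and the levels of records increase, so $\sum_CL_C\le s$. Also $\sum_C\rho_C\le\rho\le sq^4/t$. Therefore
\[ \sum_C\big(L_C+\rho_Ct/q^4\big)\le2s\le32w\sum_C|X_C|. \]
It follows that there is a cell $C$ for which $x=|X_C|$ satisfies
\[ L_C\le32wx\qquad\text{and}\qquad x\ge\frac{\rho_Ct}{32wq^4}\ge\frac{\rho_Ct}{q^8}\ge q^{92}. \]

Call a band of $C$ \emph{popular} if it contains the levels of at least $x/(2m)$ records of $X_C$. The popular bands account for at least $x/2$ of these records. On the other hand, each band of $C$ contains at most $\rho_Ct/m\le xq^8/m$ levels of $N(U)$. So the number of popular bands is at least $m/(2q^8)>m^{2/3}\ge\alpha(F)$, and two of them are linked.

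Let $\ell=\lfloor x/(6m)\rfloor\ge x/(7m)$. For each of these two bands, consider the records of $X_C$ with level in that band, and choose one which has at least $\ell$ of them on either side. Call the chosen records $p<p'$. The intervals $I^-(p,\ell)$, $I^+(p,\ell)$ and $I^+(p',\ell)$ are disjoint and lie in an interval of size at most $L_C$. As $m^3w^2=q^{87}$ and $x\ge q^{92}$, we have $\ell^3\ge a(32wx)^2$. By Lemma~\ref{lem:jumbled}, there is an edge $\{y<y'<y''\}$ with one vertex in each of the three intervals. Now $\lambda(y,y')$ lies between $\lambda_p$ and the level of the last record of $X_C$ in the lower band, so it belongs to the lower band. In the same way, $\lambda(y',y'')$ belongs to the upper band. By~\ref{G1} these two levels are adjacent in $Q$, which contradicts~\eqref{eq:red}.
\end{proof}

By Claim~\ref{cl:short}, the long records have total length at least $s/4$. Classify them by whether their level lies in $W$ and by the largest power of two not exceeding their length. There are at most $2\log n$ classes. Hence there are $S\in\{N(U)\cap W,\ N(U)\setminus W\}$, a power of two $s'\ge w$, and a set $X$ of records with levels in $S$ and lengths in $[s',2s')$, such that
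\begin{equation}\label{eq:class}
|X|\cdot s'\ge\frac{s}{16\log n}.
\end{equation}
Write $\alpha=\alpha(Q[S])\ge1$. It is enough to show that $|X|\le\alpha$. Indeed, \eqref{eq:class} then gives $s'\ge s/(a\alpha)$, and $(p,s')$ satisfies~\ref{b} for any $p\in X$.

Suppose that $|X|\ge\alpha+1$. Then $X$ contains $\lfloor|X|/(\alpha+1)\rfloor\ge|X|/(4\alpha)$ disjoint groups, each made of $\alpha+1$ consecutive elements of $X$. In one of these groups, the first and last records are at distance at most $4\alpha s/|X|\le64\alpha s'\log n$. Let $p<p'$ be any two records of this group. The intervals $I^-(p,s')$, $I^+(p,s')$ and $I^+(p',s')$ are disjoint and lie in an interval of size at most $a\alpha s'$. By~\ref{G2},
\[ a^3\alpha^2\le q^2a^{2A+7}\le w\le s', \]
that is, $s'^3\ge a(a\alpha s')^2$. So Lemma~\ref{lem:jumbled} gives an edge $\{y<y'<y''\}$ with one vertex in each of the three intervals. Since $p$ and $p'$ are records of length at least $s'$, we have $\lambda(y,y')=\lambda_p<\lambda_{p'}=\lambda(y',y'')$. By~\eqref{eq:red}, $\lambda_p\lambda_{p'}\notin E(Q)$. Thus the levels of the group form an independent set of size $\alpha+1$ in $Q[S]$, which is impossible. This proves Claim~\ref{cl:extend}, and with it Theorem~\ref{thm:main}.
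\end{proof}

\end{document}
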